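\documentclass{amsart}

\usepackage{amssymb,colonequals,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{chunk}[equation]{}

\newcommand{\bs}{\boldsymbol}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\fdim}{\operatorname{flat\,dim}}
\newcommand{\pdim}{\operatorname{proj\,dim}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\vf}{\varphi}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title[A short proof of a freeness criterion]{A short proof of a freeness
criterion\\ for modules over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
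Brochard, Iyengar, and Khare showed that, given a local homomorphism
$\vf\colon A\to B$ of commutative noetherian local rings, every nonzero
finitely generated $B$-module of flat dimension at most $\edim A-\edim B$ over
$A$ is free, and that the existence of such a module makes $\vf$ an
exceptional complete intersection. A short proof of this theorem is given.
Both conclusions are deduced from Nakayama's lemma and an elementary
observation of Serre on Koszul complexes. The proof of freeness involves
neither completion nor a reduction to surjective maps.
\end{abstract}

\maketitle

\section{Introduction}

In the modularity lifting theorems of Wiles \cite{Wiles} and Taylor and Wiles
\cite{TW}, as recast by Diamond \cite{Diamond}, the goal is to show that a
certain module is free over a deformation ring. Patching trades the rings at
hand for regular ones, over which freeness can be read off from the
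Auslander--Buchsbaum formula. De Smit conjectured that the passage to regular
rings is unnecessary: given a local map $A\to B$ of artinian rings with equal
embedding dimensions, flatness of a $B$-module over $A$ should force flatness
over $B$. Brochard \cite{Brochard17} proved the conjecture, and Brochard,
Iyengar, and Khare \cite[Theorem~3.1]{BIK} then found the following
generalization.

\begin{theorem}[see Theorem~\ref{th:main}]
\label{th:intro}
Let $\vf\colon A\to B$ be a local map of noetherian local rings. Any nonzero
finitely generated $B$-module $N$ with $\fdim_AN\le\edim A-\edim B$ is free,
and when such a module exists $\vf$ is an exceptional complete intersection.
\end{theorem}

The last condition asks that $\vf$ be complete intersection and that the
number $\edim-\dim$ be the same for the two rings; see \ref{ch:eci}.

We know of two earlier proofs. Both start by completing $B$ and factoring
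$\vf$ so as to make it surjective. The one in \cite{BIK} then treats faithful
modules by induction on $\edim A-\edim B$, using a theorem of Auslander and
Buchsbaum on annihilators, prime avoidance, and a change of rings theorem of
Nagata. A separate argument with cotangent spaces removes the faithfulness
assumption. The one in \cite[Section~4]{BIK25}, which applies also to
complexes of $B$-modules, computes Poincar\'e series in the derived category
of dg modules over a Koszul complex and ends with J{\o}rgensen's amplitude
inequality \cite{Jorgensen}. For the flat case there is a further argument,
due to Brochard \cite{Brochard22}, based on independent sequences.

The proof given here works directly with $\vf$. Let $\bs y$ be a minimal
generating set for the maximal ideal $\fm_B$, let $k$ be the residue field of
$A$, and consider the functor on $B$-modules
\[
T(M)\colonequals\Tor^A_{\edim A}(k,K(\bs y;M))\,,
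\]
where $K(\bs y;M)$ is the Koszul complex. The main point, Lemma~\ref{le:test},
is that $T$ kills a map $B\to M$ exactly when the image of $1$ lies in
$\fm_BM$. The hypothesis on $N$ makes $T(L)\to T(G)$ injective, where $G\to N$
is a minimal free cover and $L$ is its kernel. So the inclusion
$L\subseteq\fm_BG$ implies $L=\fm_BL$, and $N$ is free. A similar use of
Nakayama's lemma produces the regular sequence required for the second
assertion. Apart from textbook material, the only result quoted is the
existence of regular factorizations \cite{AFH}. It underlies the definition of
a complete intersection map, and plays no part in the proof of freeness.

Several ingredients are borrowed. Lemma~\ref{le:serre}, on which everything
rests, comes from Serre's proof that local rings of finite global dimension
are regular. Modules like $T(M)$ were used by Avramov, Iyengar, and Miller
\cite{AIM} to define Betti numbers over local maps. The comparison of the
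Koszul complexes of two nested ideals goes back at least to Wiebe
\cite{Wiebe}, and is the main tool in \cite[Section~3]{Brochard22}. The Koszul
complex in the last step of our proof is the one studied in
\cite[Section~4]{BIK25}, which is the closest earlier work. What appears to be
new is Lemma~\ref{le:test}, and the observation that Serre's lemma suffices
for both conclusions.

Forming $K(\bs y;N)$ requires a genuine action of $B$, so the method does not
answer the question about derived actions posed in \cite[Question~1.1]{BIK25}.

\section{Koszul complexes and local maps}
\label{se:koszul}

This section fixes notation and proves the three lemmas used in
Section~\ref{se:main}. Local rings are commutative and noetherian. For such a
ring $A$, the maximal ideal is $\fm_A$, the residue field is $k_A$, and
$\edim A$ is the rank of $\fm_A/\fm_A^2$. A ring map $A\to B$ is \emph{local}
if it takes $\fm_A$ into $\fm_B$. Complexes are indexed homologically and
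vanish in negative degrees, and a module is viewed as a complex in degree zero.

\begin{chunk}
\label{ch:tor}
Let $A$ be a local ring, set $k\colonequals k_A$, and let $F\to k$ be a
minimal free resolution; this notation is in force throughout the section. For
a complex $C$ of $A$-modules set
\[
\Tor^A_n(k,C)\colonequals\hh_n(F\otimes_AC)\,.
\]
These functors kill null-homotopic maps, turn quasi-isomorphisms into
isomorphisms, and turn short exact sequences of complexes into long exact
sequences. When $C$ consists of flat modules, $\Tor^A_n(k,C)$ is naturally
isomorphic to $\hh_n(k\otimes_AC)$. When $C$ is bounded, filtering it by the
subcomplexes $C_{\leqslant i}$ shows that
\begin{equation}
\label{eq:terms}
\Tor^A_{n-i}(k,C_i)=0\ \text{ for all $i$}
\quad\Longrightarrow\quad \Tor^A_n(k,C)=0\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{ch:koszul}
Let $\bs y=y_1,\dots,y_f$ be a sequence in the maximal ideal of a local ring
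$B$. The Koszul complex $K(\bs y;B)$ is the exterior algebra on $B^f$, with
the differential that sends the $j$th basis element to $y_j$ and obeys the
Leibniz rule. Multiplication by $y_j$ on it is null-homotopic. The sequence
$\bs y$ is regular if and only if $\hh_1(K(\bs y;B))=0$, and then $K(\bs y;B)$
resolves $B/(\bs y)$; see \cite[Section~1.6]{BH}.

For a $B$-module $M$ set $K(\bs y;M)\colonequals K(\bs y;B)\otimes_BM$. This
complex consists of direct sums of copies of $M$, placed in degrees
$0,\dots,f$. So, given a local map $A\to B$, it follows from \eqref{eq:terms}
that
\begin{equation}
\label{eq:vanishing}
\Tor^A_n(k,K(\bs y;M))=0\quad\text{for $n>\fdim_AM+f$.}
\end{equation}
\end{chunk}

The next result is due to Serre; see \cite[Chapter~IV, Appendix~I]{Serre}. We
include its proof.

\begin{lemma}
\label{le:serre}
Let $\bs x=x_1,\dots,x_c$ be elements of $\fm_A$ that are linearly independent
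modulo $\fm_A^2$, and let $V$ be a $k$-vector space. If
$\alpha\colon K(\bs x;A)\to V$ is a nonzero morphism of complexes of
$A$-modules, then $\Tor^A_c(k,\alpha)\ne0$.
\end{lemma}

\begin{proof}
After composing $\alpha$ with a linear form that is nonzero on $\alpha(1)$, we
can assume $V=k$. Lift $\alpha$ to a morphism $\beta\colon K(\bs x;A)\to F$.
Both complexes consist of free modules and have zero differential modulo
$\fm_A$, so $\Tor^A_c(k,\alpha)$ identifies with $k\otimes_A\beta_c$. Writing
$v_1,\dots,v_c$ for the basis of $K_1(\bs x;A)$, it thus suffices to show that
\[
\beta(v_1\wedge\dots\wedge v_i)\notin\fm_AF_i\quad\text{for $0\le i\le c$.}
\]
This holds for $i=0$, since $\alpha(1)\ne0$. Suppose it fails for some
$i\ge1$. Applying the differential of the minimal complex $F$ yields
\[
\sum_{j=1}^i(-1)^{j-1}x_j\,
\beta(v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_i)
\in\fm_A^2F_{i-1}\,.
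\]
As $F_{i-1}$ is free and the $x_j$ are independent modulo $\fm_A^2$, the
coefficient of each $x_j$ is in $\fm_AF_{i-1}$. Taking $j=i$ shows that the
assertion fails for $i-1$, so we are done by induction.
\end{proof}

Here is the test for minimal generators announced in the Introduction.

\begin{lemma}
\label{le:test}
Let $\vf\colon A\to B$ be a local map, let $\bs y$ be a finite generating set
for $\fm_B$, and set $e\colonequals\edim A$. For each $B$-module $M$ set
\[
T(M)\colonequals\Tor^A_e(k,K(\bs y;M))\,.
\]
A $B$-linear map $g\colon B\to M$ satisfies $T(g)=0$ if and only if
$g(1)\in\fm_BM$.
\end{lemma}

\begin{proof}
If $g(1)\in\fm_BM$, then $g=\sum_jg_j\circ y_j$ for some $B$-linear maps
$g_j\colon B\to M$. Each $y_j$ is null-homotopic on $K(\bs y;B)$, so $T(g)=0$.

For the converse, let $\bs x=x_1,\dots,x_e$ be a minimal generating set for
$\fm_A$, and write $\vf(x_i)=\sum_jb_{ij}y_j$ with $b_{ij}\in B$. The matrix
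$(b_{ij})$ defines a map $A^e\to B^f$, where $f$ is the length of $\bs y$. By
the Leibniz rule, its extension to exterior algebras is a morphism of
complexes $\kappa\colon K(\bs x;A)\to K(\bs y;B)$, equal to $\vf$ in degree
zero. Consider the composition
\[
K(\bs x;A)\xra{\ \kappa\ }K(\bs y;B)\xra{\ K(\bs y;g)\ }K(\bs y;M)
\lra M/\fm_BM\,.
\]
It sends $1$ to the class of $g(1)$, and its target is a $k$-vector space. If
$T(g)=0$, then $\Tor^A_e(k,-)$ kills the composition, which is therefore zero
by Lemma~\ref{le:serre}.
\end{proof}

The rest of this section is needed only for the complete intersection
property.

\begin{chunk}
\label{ch:eci}
Let $\vf\colon A\to B$ be a local map and $\widehat B$ the completion of $B$.
By \cite[Theorem~1.1]{AFH}, the induced map $A\to\widehat B$ has a
\emph{regular factorization}: it is a composition of local maps
\[
A\lra A'\lra\widehat B
\]
where the first is flat, the ring $A'/\fm_AA'$ is regular, and the second is
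surjective. The map $\vf$ is \emph{complete intersection} if, in some such
factorization, the kernel of $A'\to\widehat B$ is generated by a regular
sequence \cite{Avramov}. It is an \emph{exceptional complete intersection}
\cite[Section~2]{BIK} if, in addition,
\[
\edim A-\dim A=\edim B-\dim B\,.
\]
\end{chunk}

The following facts are well known; compare \cite[Lemma~3.2]{AFH}.

\begin{lemma}
\label{le:regular}
Let $A\to A'$ be a flat local map such that $A'/\fm_AA'$ is regular, of
dimension $d$, and let $M$ be a finitely generated $A'$-module. Then
\[
\dim A'=\dim A+d\,,\quad \edim A'=\edim A+d\,,\quad
\pdim_{A'}M\le\fdim_AM+d\,.
\]
\end{lemma}

\begin{proof}
The first equality is the dimension formula for flat local maps
\cite[Theorem~A.11]{BH}. Lift a regular system of parameters of $A'/\fm_AA'$
to a sequence $\bs t$ in $A'$, and set $F'\colonequals F\otimes_AK(\bs t;A')$.
By flatness $F'$ is quasi-isomorphic to $K(\bs t;A'/\fm_AA')$, and hence to
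$k_{A'}$. Its differential has entries in $\fm_{A'}$, so it is a minimal free
resolution of $k_{A'}$ over $A'$. The rank of $F'_1$ gives the second
equality. Finally,
\[
\Tor^{A'}_n(k_{A'},M)=\hh_n(F'\otimes_{A'}M)=\Tor^A_n(k,K(\bs t;M))\,,
\]
and this vanishes for $n>\fdim_AM+d$, by \eqref{eq:vanishing}.
\end{proof}

\section{Detecting free modules and exceptional complete intersections}
\label{se:main}

We now prove Theorem~\ref{th:intro}, in the complete form stated in
\cite[Theorem~3.1]{BIK}.

\begin{theorem}
\label{th:main}
Let $\vf\colon A\to B$ be a local map and $N$ a nonzero finitely generated
$B$-module such that $\fdim_AN\le\edim A-\edim B$. Then:
\begin{enumerate}[\quad\rm(1)]
\item the $B$-module $N$ is free;
\item the map $\vf$ is an exceptional complete intersection;
\item $\fdim_AN=\fdim_AB=\edim A-\edim B$.
\end{enumerate}
In particular, when $\edim A\ge\edim B$ and some nonzero finitely generated
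$B$-module is flat over $A$, the embedding dimensions agree and $\vf$ is flat.
\end{theorem}

\begin{proof}
Set $k\colonequals k_A$, $e\colonequals\edim A$, and $f\colonequals\edim B$.
Let $\bs y=y_1,\dots,y_f$ generate $\fm_B$, and let $T$ be the functor from
Lemma~\ref{le:test}.

(1) Choose an exact sequence of finitely generated $B$-modules
\[
0\lra L\xra{\ \iota\ }G\lra N\lra0
\]
with $G$ free and $L\subseteq\fm_BG$. It stays exact after tensoring with
$K(\bs y;B)$, and so yields an exact sequence
\[
\Tor^A_{e+1}(k,K(\bs y;N))\lra T(L)\xra{\ T(\iota)\ }T(G)\,.
\]
Since $\fdim_AN+f\le e$, the term on the left is zero by \eqref{eq:vanishing}.
Thus $T(\iota)$ is injective. Let $g\colon B\to L$ be any $B$-linear map. As
$\iota g(1)\in\fm_BG$, Lemma~\ref{le:test} gives $T(\iota g)=0$. Hence
$T(g)=0$, and the same lemma gives $g(1)\in\fm_BL$. Therefore $L=\fm_BL$, so
$L=0$ by Nakayama's lemma.

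(3) Since $N\ne\fm_BN$, Lemma~\ref{le:test} shows that $T(N)\ne0$. Then
\eqref{eq:vanishing} yields $e\le\fdim_AN+f$, and equality holds by
hypothesis. Moreover $\fdim_AB=\fdim_AN$, by (1). The last assertion of the
theorem is a special case of (3).

(2) Take a regular factorization $A\to A'\to\widehat B$, and set
$d\colonequals\dim(A'/\fm_AA')$. One has
$\Tor^A_i(-,\widehat B)\cong\Tor^A_i(-,B)\otimes_B\widehat B$, so
$\fdim_A\widehat B\le e-f$ by (3). Lemma~\ref{le:regular} then gives
\[
\pdim_{A'}\widehat B\le e-f+d=\edim A'-\edim\widehat B\,.
\]
The number $\edim-\dim$ is the same for $A$ and $A'$, by that lemma, and the
same for $B$ and $\widehat B$. So we may replace $\vf$ by $A'\to\widehat B$,
and $k$ by $k_{A'}$, and assume
\[
B=A/I\quad\text{and}\quad\pdim_AB\le c\,,
\quad\text{where $c\colonequals\edim A-\edim B$.}
\]
It is enough to show that $I$ is generated by a regular sequence of length
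$c$, for then also $\dim A-\dim B=c$.

The vector space $(I+\fm_A^2)/\fm_A^2$ has rank $c$; lift a basis to a sequence
$\bs x=x_1,\dots,x_c$ in $I$. Since $\edim A-\edim(A/(\bs x))=c$, part (1)
applies to the map $A\to A/(\bs x)$ and the module $B$. Thus $B$ is free over
$A/(\bs x)$, which means that $I=(\bs x)$.

It remains to see that $\bs x$ is regular, and we can assume $c\ge1$. Set
$K\colonequals K(\bs x;A)$, let $Z\subseteq K_1$ be the module of cycles, and
consider the complex
\[
C\colonequals\quad 0\lra K_c\lra\cdots\lra K_2\lra Z\lra0
\]
with $Z$ in degree zero and the differentials of $K$. Thus $\hh_0(C)$ is the
module $H\colonequals\hh_1(K)$. The exact sequence
$0\to Z\to K_1\to K_0\to B\to0$ gives
\[
\Tor^A_c(k,Z)\cong\Tor^A_{c+2}(k,B)=0\,.
\]
The other terms of $C$ are free and sit in degrees less than $c$, so
$\Tor^A_c(k,C)=0$ by \eqref{eq:terms}. For $z\in Z$, the assignment
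$a\mapsto a\wedge z$ is a morphism of complexes $K\to C$, by the Leibniz rule.
The composition
\[
K\xra{\ -\wedge z\ }C\lra H/\fm_AH
\]
sends $1$ to the class of $z$. It is killed by $\Tor^A_c(k,-)$, so it is zero
by Lemma~\ref{le:serre}. As $z$ was arbitrary, $H=\fm_AH$. Nakayama's lemma
yields $H=0$, and so $\bs x$ is regular; see \ref{ch:koszul}.
\end{proof}

\end{document}
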